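\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restated}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
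\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title{A Homotopical Classification of Compact Nilspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the category of pointed compact $k$-step nilspaces is equivalent to a homotopy category of (towers of) cosimplicial filtered nilpotent groups.
This generalizes both Pontryagin duality and Mal'cev's classification of nilmanifolds, and it needs no connectedness hypothesis.
The main step shows that every compact nilspace of finite rank has a cosimplicial resolution by nilmanifolds.
In particular, it is the intersection of two connected subnilmanifolds of a nilmanifold.

We also identify nilspace cohomology with the cohomology of polynomial cochains on a Kan complex.
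This gives a closed formula for the circle extensions of $\cD_j(\F_p^n)$, and the leading exponent in the number of $k$-step nilspaces with $p^n$ points.
\end{abstract}

\section{Introduction}

Compact nilspaces are the structured objects of Host--Kra theory and of higher order Fourier analysis.
Two kinds of them have a classical classification.
One-step nilspaces are described by Pontryagin duality.
Nilspaces whose structure groups are tori are nilmanifolds \cite{ACS10}, and these are described by Mal'cev's theorem \cite{Mal49}.
A general nilspace is a tower of extensions resembling a Postnikov tower.
Bihlmaier and Ruoff \cite{BR26b} made this resemblance precise by a faithful functor $K^*$ to Kan complexes that turns structure groups into homotopy groups.
However, the homotopy type of $K^*X$ does not determine $X$, see Example~\ref{ex:loss}.

In this paper we find a homotopy theory that does classify nilspaces, together with their morphisms.
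Its objects are made of discrete groups, and their definition involves neither cubes nor topology.

\begin{definition}\label{def:main}
Fix $k\ge1$.
\begin{enumerate}[(i)]
\item A \emph{filtered group} is a group $\Gamma$ with subgroups $\Gamma=\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ such that $\Gamma_{k+1}=1$ and $[\Gamma_a,\Gamma_b]\subseteq\Gamma_{a+b}$.
Homomorphisms preserve the filtrations.
We call $\Gamma$ a \emph{Mal'cev group} if $\gr\Gamma=\bigoplus_i\Gamma_i/\Gamma_{i+1}$ is free abelian of finite rank.
It is then a lattice in its real completion $\Gamma_\R$, and we write $N(\Gamma)=\Gamma_\R/\Gamma$ for the filtered nilmanifold.
\item A cosimplicial Mal'cev group $\Gamma=\Gamma^\bullet$ has a dual simplicial abelian group $\Gamma^\vee=\Hom(\gr\Gamma^\bullet,\Z)$.
We call $\Gamma$ \emph{admissible} if $\pi_n\Gamma^\vee=0$ for all $n>0$.
A map is a \emph{weak equivalence} if its dual is one.
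The \emph{homotopy category} is obtained by inverting the weak equivalences.
\item The \emph{realization} of $\Gamma$ is the pointed compact cubespace
\[
\cX(\Gamma)=\varprojlim_{\Delta}N(\Gamma^\bullet)=\operatorname{eq}\bigl(N(\Gamma^0)\rightrightarrows N(\Gamma^1)\bigr).
\]
\end{enumerate}
\end{definition}

\begin{maintheorem}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item The functor $\cX$ is an equivalence from the homotopy category of admissible cosimplicial Mal'cev groups to the category of pointed compact $k$-step nilspaces of finite rank.
\item It extends to an equivalence from the homotopy category of admissible towers (Definition~\ref{def:tower}) to the category of all pointed compact metrizable $k$-step nilspaces.
\end{enumerate}
In both cases the structure groups of $\cX(\Gamma)$ are the Pontryagin duals of the graded pieces of $\pi_0\Gamma^\vee$.
\end{maintheorem}

For $k=1$, the group $\Gamma^\vee$ is a free resolution of a discrete abelian group, and we recover Pontryagin duality.
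Constant cosimplicial groups give the nilmanifolds of Mal'cev's theorem.

\subsection{An outline of the proof}

Both parts of the theorem are deduced from the existence of sufficiently many resolutions.

\begin{restated}{Theorem}{thm:resolution}
Let $X$ be a pointed compact nilspace of finite rank, $M$ any cosimplicial Mal'cev group and $f\colon X\to\cX(M)$ a pointed morphism.
Then there are an admissible $U$, a map $u\colon U\to M$ and an isomorphism $X\cong\cX(U)$ that identifies $f$ with $\cX(u)$.
\end{restated}

\begin{restated}{Corollary}{cor:intersection}
Every compact $k$-step nilspace of finite rank is the intersection of two connected subnilmanifolds of a connected filtered nilmanifold of degree $k$, with the induced cubes.
\end{restated}

To construct $U$, we embed $X$ in a nilmanifold $N(\Lambda)$ and consider the set $V$ of connected components of its preimage in $\Lambda_\R$.
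As a nilspace, $V$ is a product of copies of the $\cD_i(\Z)$, and $\Lambda$ acts on it by polynomial maps.
We let $U^\bullet$ be the universal cosimplicial filtered group carrying a $\Lambda$-equivariant polynomial family of $1$-cocycles parametrized by $V$.
The map to $M$ then exists by construction.
The difficulty is to show that $U$ is admissible and that its realization is not larger than $X$.
Now $U^\bullet$ is an extension of $\Lambda$ by a cosimplicial free nilpotent group $\Phi^\bullet$, the \emph{loop group} of $V$, and both points follow from the next result.

\begin{restated}{Theorem}{thm:koszul}
The cohomology of $\gr\Phi^\bullet$ is concentrated in degree one, where it is $\gr V$.
\end{restated}

This is an integral form of the Koszul duality between Lie algebras and cocommutative coalgebras.
We prove it by passing to group rings, where it becomes the Eilenberg--Zilber theorem, and returning with an argument of Whitehead type.

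\subsubsection*{Computations}

Let $\Ext_d(X,A)$ be the group of degree $d$ extensions of $X$ by $A$, that is, the nilspace cohomology of \cite{ACS10}.
It plays the role of the group of Postnikov invariants.
The nerve $B$ of the action of $\Lambda$ on $V$ is a Kan complex whose sets of simplices carry polynomial structures.
So it has a complex $W_d(B)$ of integer-valued cochains of degree at most $d$, consisting of finitely generated free abelian groups.

\begin{restated}{Theorem}{thm:ext}
For every compact nilspace $X$ of finite rank, $\Ext_d(X,\T)\cong H^2(W_d(B))$. For finite $A$ we have $\Ext_d(X,A)\cong H^1(W_d(B)\otimes A)$.
\end{restated}

Standard simplicial methods now answer concrete questions, at all primes.

\begin{restated}{Theorem}{thm:Fp}
Let $m=\lfloor d/j\rfloor$. Then $\Ext_d(\cD_j(\F_p^n),\T)$ is dual to the space of polynomials in $\F_p[t_1,\dots,t_n]$ that vanish on $\F_p^n$ and contain only monomials of degrees $m+1,\dots,m+p-1$.
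\end{restated}

\begin{restated}{Theorem}{thm:count}
For $k\ge2$, the number of isomorphism classes of $k$-step nilspaces with $p^n$ points is
\[
p^{\,c_kn^{k+1}+O_k(n^k)},\qquad c_k=\frac{k^k}{(k-1)!\,(k+1)^{k+1}}.
\]
\end{restated}

Thus $c_2=4/27$, which is twice the constant in the Higman--Sims count of all groups of order $p^n$ \cite{Sim65}.

\subsection{Nilspaces vs.\ Nilmanifolds and Homotopy Types}

Host and Kra \cite{HK08} found nilspaces that are not homogeneous spaces.
The strongest general descriptions are due to Candela, Gonz\'alez-S\'anchez and Szegedy.
They proved that a compact nilspace of finite rank is a quotient of a free nilspace and a double coset space \cite{CGS23}, that it is a factor of a nilmanifold \cite{CGS25}, and that it embeds in a nilmanifold \cite{CGS26}.
The last result settled the Jamneshan--Tao conjecture.
These theorems provide presentations of individual nilspaces.
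The Main Theorem also says when two presentations define the same nilspace, and it describes all morphisms.
The embedding of \cite{CGS26} is the cosimplicial degree zero of a resolution, and the next degree consists of equations for its image.
Our main input is the quotient presentation of \cite{CGS23}, from which we also derive the embedding by a short argument.

On the homotopical side, the functor of \cite{BR26b} loses the extension data of the tower.

\begin{example}\label{ex:loss}
Let $X$ be $\Z/9$ with the filtration $\Z/9\supseteq3\Z/9\supseteq0$, and let $X'=\cD_1(\Z/3)\times\cD_2(\Z/3)$.
Then $K^*X$ and $K^*X'$ are simplicial abelian groups with the same homotopy groups, so they are homotopy equivalent.
But $X\not\cong X'$, since every morphism $\cD_1(\Z)\to X'$ has period $3$ and the quotient map $\cD_1(\Z)\to X$ does not.
\end{example}

Several of our tools are adapted from elsewhere.
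Cosimplicial groups serve as models of moduli problems in the work of Pridham \cite{Pri13}.
The group $\Phi^\bullet$ is a cosimplicial relative of Kan's loop group \cite{Kan58}, modelled on Hopkins' cosimplicial desuspension \cite{Hop84}.
Integer-valued polynomial cochains appear in Ekedahl's integral homotopy theory \cite{Eke02}.

\section{Polynomial Considerations}

\subsection{Nilspaces}

A \emph{nilspace} is a non-empty, ergodic, concrete and fibrant cubeset that is $k$-step, see \cite{BR26a,Can17a}.
We write $X(n)$ for its $n$-cubes.
It is \emph{compact} if it has a compact metrizable topology in which all $X(n)$ are closed.
Morphisms are continuous whenever topologies are present.

For an abelian group $A$, the cubes of $\cD_d(A)$ are the maps $\{0,1\}^n\to A$ with vanishing alternating sum on every $(d+1)$-dimensional face.
An \emph{extension of degree $d$} of $X$ by $A$ is a concrete cubeset $Y$ over $X$ with an action of $A$ that makes every $Y(n)\to X(n)$ a principal $\cD_d(A)(n)$-bundle.
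We use the following standard facts \cite{Can17a,Can17b}.
\begin{enumerate}
\item[(N1)] The truncation $\tau_iX\to\tau_{i-1}X$ is an extension of degree $i$ by the \emph{structure group} $A_i(X)$, naturally in $X$.
If $X$ is compact, then so are the $A_i(X)$, and $X$ has \emph{finite rank} if they are Lie groups.
Conversely, an extension $Y$ of degree $d$ of an $s$-step nilspace $X$ by $A$ is a $\max(s,d)$-step nilspace, and $Y\to X$ is a fibration.
If $d>s$, then $\tau_{d-1}Y=X$ and $A_d(Y)=A$.
\item[(N2)] A morphism is a fibration if and only if it is surjective on structure groups, and it is then surjective on cubes.
The pullback of a fibration along any morphism is a nilspace, whose structure groups are the corresponding pullbacks.
\item[(N3)] A morphism that is injective on structure groups is called an \emph{embedding}. It is an isomorphism of cubesets onto its image with the induced cubes.
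So a morphism that is bijective on structure groups is an isomorphism of cubesets.
\end{enumerate}
A filtered group $G$ is a nilspace with its Host--Kra cubes.
We have $A_i(G)=\gr_iG$, and multiplication and inversion are morphisms.

\begin{definition}
For a nilspace $Y$, let $I^b(Y)\subseteq\Z[Y]$ be spanned by the alternating sums of the $b$-cubes, and put $Q_d(Y)=\Z[Y]/I^{d+1}(Y)$.
Thus $\Hom(Q_d(Y),A)$ is the group of cube-preserving maps $Y\to\cD_d(A)$.
We write $W_d(Y)=\Hom(Q_d(Y),\Z)$.
\end{definition}

\begin{lemma}\label{lem:ideal}
For a filtered group $G$, the group $I^b(G)$ is spanned by the products $g(g_1-1)\cdots(g_l-1)$ with $g\in G$, $g_i\in G_{b_i}$ and $\sum b_i\ge b$.
In particular, the $I^b(G)$ form a multiplicative filtration of $\Z[G]$ by two-sided ideals.
\end{lemma}

\begin{proof}
The $b$-cubes of $G$ are the ordered products $x\mapsto\prod_S\bigl(1+x_S(g_S-1)\bigr)$ over $S\subseteq\{1,\dots,b\}$.
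Here $x_S=\prod_{s\in S}x_s$ and $g_S\in G_{|S|}$, with $G_0=G$.
After expanding, the alternating sum retains only those terms whose sets $S$ cover $\{1,\dots,b\}$.
This gives one inclusion.
For the other, take disjoint sets $S$ of sizes $b_1,\dots,b_l$ and note that $I^{b+1}\subseteq I^b$.
\end{proof}

\subsection{Free Nilspaces}

Following \cite{CGS23}, a \emph{free nilspace} is a finite product $F$ of factors $\cD_{w_j}(\Z)$ and $\cD_{w_j}(\R)$ with $1\le w_j\le k$.
It is \emph{discrete} if it has no real factor.
Replacing every $\Z$ by $\R$ gives $F_\R$.
We call $w_j$ the \emph{weight} of the coordinate $x_j$, and write $\gr_iF=A_i(F)$ for the block of coordinates of weight $i$.
Degrees of polynomials on $F$ are weighted, so $x^\alpha$ and $\binom x\alpha=\prod_j\binom{x_j}{\alpha_j}$ have degree $\wt\alpha=\sum_j w_j\alpha_j$.

\begin{lemma}\label{lem:poly}
Let $F$ be a free nilspace.
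\begin{enumerate}[(i)]
\item If $F$ is discrete, the morphisms $F\to\cD_d(A)$ are the maps $\sum_{\wt\alpha\le d}a_\alpha\binom x\alpha$, with unique $a_\alpha\in A$.
\item The morphisms $F\to\cD_d(\R)$ are the real polynomials of degree at most $d$.
\item Every morphism $F\to\cD_d(\T)$ lifts to $\cD_d(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) see \cite[Lemmas 3.5 and 3.6]{CGS23}.
For (iii), use (i) to lift the morphism on the set $F'$ where all real coordinates vanish, and extend to a continuous lift on $F$.
The alternating sum of this lift over a $(d+1)$-cube is an integer that depends continuously on the cube.
It vanishes, since scaling the real coordinates deforms every cube into $F'$.
\end{proof}

So the morphisms $f$ between free nilspaces are the polynomial maps whose components of weight $i$ have degree at most $i$.
They extend uniquely to real points.
They are triangular: the block of weight $i$ is the \emph{linear part} $\gr_if$ plus a polynomial in the coordinates of smaller weight.

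\begin{lemma}\label{lem:section}
A morphism $f$ of free nilspaces is an isomorphism if $\gr f$ is bijective, and it has a section if $\gr f$ is surjective.
\end{lemma}

\begin{proof}
The first claim follows from (N3) and triangularity.
A continuous surjective homomorphism between groups of the form $\Z^a\times\R^b$ splits continuously.
If $s$ is such a graded splitting of $\gr f$, then $f\circ s$ is an isomorphism by the first claim.
\end{proof}

If $Y$ is discrete and free, then $Q_d(Y)$ has a basis $(\delta^\alpha)_{\wt\alpha\le d}$ in which $[y]=\sum_\alpha\binom y\alpha\delta^\alpha$.
The image of $I^b(Y)$ is spanned by the $\delta^\alpha$ with $\wt\alpha\ge b$.
Write $\Sym^l(\gr Y)_w$ for the part of weight $w$ of the symmetric power.

\begin{lemma}\label{lem:linearize}
On discrete free nilspaces, the functor $Q_d$ has a finite natural filtration whose subquotients are the functors $Y\mapsto\Sym^l(\gr Y)_w$ for $l\le w\le d$.
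\end{lemma}

\begin{proof}
We filter the dual $W_d$ by the $W_w$.
The quotient $W_w/W_{w-1}$ consists of the forms $\sum_{\wt\alpha=w}a_\alpha y^\alpha/\alpha!$ with $a_\alpha\in\Z$.
A morphism $f$ acts on these by substituting, for each coordinate of weight $i$, the homogeneous part of degree $i$ of the corresponding component of $f$.
This is the linear part plus monomials with at least two factors.
Hence the forms whose monomials have at least $l$ factors make up a subfunctor, and only $\gr f$ acts on the successive quotients.
These quotients are the weight $w$ parts of the divided powers of $\Hom(\gr Y,\Z)$.
Dualizing gives the claim.
\end{proof}

\subsection{Nilspaces inside Nilmanifolds}

Let $\Gamma$ be a Mal'cev group, and let $\gamma_1,\dots,\gamma_r$ lift a homogeneous basis of $\gr\Gamma$.
By (N3), the map $x\mapsto\gamma_1^{x_1}\cdots\gamma_r^{x_r}$ identifies $\Gamma$ with a discrete free nilspace.
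So its group law is polynomial and extends to real points, and this defines the Mal'cev completion $\Gamma_\R$.
Homomorphisms extend as well, and we keep their names.
The nilmanifold $N(\Gamma)$ is a compact nilspace with structure groups $\gr_i\Gamma\otimes\T$, and $\Gamma_\R\to N(\Gamma)$ is a fibration.

\begin{lemma}\label{lem:lift}
Every morphism $f$ from a free nilspace $F$ to $N(\Gamma)$ lifts to $\Gamma_\R$.
\end{lemma}

\begin{proof}
By induction on $k$ and Lemma~\ref{lem:section}, some $f'\colon F\to\Gamma_\R$ agrees with $f$ in $N(\Gamma/\Gamma_k)$.
The difference is a morphism $F\to\cD_k(\Gamma_k\otimes\T)$.
Lift it by Lemma~\ref{lem:poly} and multiply $f'$ by the lift.
\end{proof}

A \emph{translation of height $i$} of a free nilspace is a map $\sigma$ of the form $x_j\mapsto x_j+p_j(x)$ with $\deg p_j\le w_j-i$ \cite[Theorem 3.15]{CGS23}.
The translations form a filtered group.
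The operator $\sigma^*-1$ lowers the degree of polynomials by at least $i$.
Since $(\sigma^z)^*=\sum_m\binom zm(\sigma^*-1)^m$, the map
\begin{equation}\label{eq:action}
\cD_i(\Z)\times F\to F,\qquad(z,x)\mapsto\sigma^zx
\end{equation}
is a morphism.

\begin{theorem}[{\cite[Theorem 6.2, with Lemma 5.24 and Corollary 5.37]{CGS23}}]\label{thm:CGS}
For every compact nilspace $X$ of finite rank there are a free nilspace $F$ and a group $\Sigma$ of translations of $F$ with the following properties.
\begin{enumerate}[(a)]
\item If $x'\in\Sigma x$ agrees with $x$ in all weights below $i$, then $x'=\sigma x$ for some $\sigma\in\Sigma$ of height $i$.
\item The constants by which the elements of $\Sigma$ of height $i$ shift the block of weight $i$ form a discrete cocompact subgroup $L_i$ of $\gr_iF$.
\item We have $X\cong F/\Sigma$, with the quotient topology and cubes, and $A_i(X)=\gr_iF/L_i$.
\end{enumerate}
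\end{theorem}

The next result is due to Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS26}.
We give a different proof, which provides the injectivity on structure groups directly.
It regards each orbit of $\Sigma$ as a translate of one fixed lattice.

\begin{theorem}\label{thm:embed}
Every pointed compact nilspace $X$ of finite rank has a pointed embedding into $N(\Theta)$ for some Mal'cev group $\Theta$.
\end{theorem}

\begin{proof}
Take $F$ and $\Sigma$ as above, and let $x_0\in F$ lie over the base point.
Put $L=\prod_i\cD_i(L_i)$.
Choose a homogeneous basis of $L$, ordered by increasing weights $w_1,\dots,w_r$, and realize it by elements $\sigma_j\in\Sigma$ of height $w_j$.
By \eqref{eq:action},
\[
\omega\colon F\times L\to F,\qquad\omega_x(y)=\sigma_r^{y_r}\cdots\sigma_1^{y_1}x
\]
is a morphism, and its linear part is addition.
Applying (a) in the weights $1,\dots,k$ in turn gives $\omega_x(L)=\Sigma x$.
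By (b), each $\omega_x$ extends to an isomorphism $L_\R\to F_\R$.

Let $\Theta$ be the filtered group of translations of $L$.
Its elements are the maps
\[
y_j\mapsto y_j+\sum_{\wt\beta<w_j}a_{j\beta}\binom y\beta,\qquad a_{j\beta}\in\Z.
\]
Give $a_{j\beta}$ the weight $w_j-\wt\beta$.
The coefficients of weight $i$ identify $\gr_i\Theta$ with a free abelian group of finite rank, so $\Theta$ is a Mal'cev group.
By \eqref{eq:action} the action $\Theta\times L\to L$ is a morphism, so each $a_{j\beta}$ is a polynomial on $\Theta$ of degree at most its weight.
By Lemma~\ref{lem:section} the $a_{j\beta}$ are coordinates for the nilspace $\Theta$.
Hence $\Theta_\R$ is the translation group of $L_\R$, and $\Theta$ is the stabilizer of $L$ in it.

Put $\theta(x)=\omega_{x_0}^{-1}\circ\omega_x$.
The $j$-th component of $\theta(x)(y)-y$ has degree at most $w_j$ in $(x,y)$ and vanishes for $x=x_0$.
So its coefficient of $\binom y\beta$ has degree at most $w_j-\wt\beta$ in $x$, and it is zero if $\wt\beta=w_j$.
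Thus $\theta\colon F\to\Theta_\R$ is a morphism.
The coset $\theta(x)\Theta$ depends only on $\theta(x)(L)=\omega_{x_0}^{-1}(\Sigma x)$, so $\theta$ induces a pointed morphism $X\to N(\Theta)$.

Finally, evaluation at $0$ maps $\Theta$ to $L$, and the linear part of $x\mapsto\theta(x)(0)=\omega_{x_0}^{-1}(x)$ is the identity.
So if $\gr_i\theta$ maps an element of $\gr_iF$ into $\gr_i\Theta$, then this element lies in $L_i$.
By (c), this is injectivity on $A_i(X)$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $X\subseteq N(\Lambda)$ be a pointed embedding of a compact nilspace.
Let $\widetilde X\subseteq\Lambda_\R$ and $\widetilde A_i\subseteq\gr_i\Lambda_\R$ be the preimages of $X$ and $A_i(X)$.
Then $\widetilde X$ is isomorphic to the free nilspace $\prod_i\cD_i(\widetilde A_i)$, and the inclusion extends to an isomorphism $\widetilde X_\R\cong\Lambda_\R$.
\end{proposition}

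\begin{proof}
By (N2), $\widetilde X$ is a nilspace with structure groups $\widetilde A_i$.
These are closed cocompact subgroups of vector spaces.
Lift the map $F\to X$ of Theorem~\ref{thm:CGS} to $\theta\colon F\to\Lambda_\R$.
The morphism $F\times\Lambda\to\Lambda_\R$, $(x,\lambda)\mapsto\theta(x)\lambda$, takes values in $\widetilde X$, and its linear parts have images $\widetilde A_i$.
Precompose it with splittings of these surjections.
We obtain a morphism $\prod_i\cD_i(\widetilde A_i)\to\widetilde X$ that is the identity on structure groups.
Now apply (N3) to this morphism and Lemma~\ref{lem:section} to its real extension.
\end{proof}

In this situation the set of components
\[
V=\pi_0\widetilde X\cong\prod_i\cD_i(\pi_0\widetilde A_i)
\]
is a discrete free nilspace.
We choose its coordinates so that the origin $o$ is the component of $1$.
The projection $\widetilde X\to V$ has a section.
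Hence right multiplication induces an action $V\times\Lambda\to V$ that is a morphism.

\section{The Loop Group of a Free Nilspace}

In this section $V$ is any discrete free nilspace, with origin $o$.
A morphism from $V$ to a filtered group is \emph{pointed} if it sends $o$ to $1$.
We fix an order on the multi-indices $\alpha$ with $0<\wt\alpha\le k$.

\subsection{Free Filtered Groups}

We start with the usual Taylor expansion, compare \cite[Lemma B.9]{GTZ12}.

\begin{lemma}\label{lem:taylor}
The pointed morphisms from $V$ to a filtered group $G$ are the maps $v\mapsto\prod_\alpha g_\alpha^{\binom v\alpha}$, with unique $g_\alpha\in G_{\wt\alpha}$.
\end{lemma}

\begin{proof}
Each factor is a composite of morphisms $V\to\cD_{\wt\alpha}(\Z)\to G$, so the product is a morphism.
Conversely, by induction a pointed morphism has a unique expansion modulo the central subgroup $G_k$.
After lifting the coefficients, the error is a pointed morphism $V\to\cD_k(G_k)$.
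By Lemma~\ref{lem:poly} it can be absorbed into the $g_\alpha$ in exactly one way.
\end{proof}

\begin{lemma}\label{lem:magnus}
There is a universal filtered group $\Phi$ with pointed morphisms $c_1,\dots,c_n\colon V\to\Phi$.
Let $R$ be the ring $Q_k(\Phi)$, let $R_b$ be the image of $I^b(\Phi)$, and put $\eta_{j\alpha}=c_j(\delta^\alpha)\in R$ for $\alpha\neq0$.
Then the following holds.
\begin{enumerate}[(i)]
\item $\Phi$ is a Mal'cev group, and $\Phi_b=\{g\in\Phi\mid g-1\in R_b\}$.
\item Give $\eta_{j\alpha}$ the weight $\wt\alpha$. The words in the $\eta_{j\alpha}$ of weight between $b$ and $k$ form a basis of $R_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the weighted form of the Magnus--Witt theorem \cite{Laz54}, and we recall the argument.
Take the free group on symbols $t_{j\alpha}$ of weight $\wt\alpha$.
Filter it by the subgroups generated by the iterated commutators of weight at least $b$, and let $\Phi$ be the quotient by the $(k+1)$-st term.
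By Lemma~\ref{lem:taylor}, the morphisms $c_j(v)=\prod_\alpha t_{j\alpha}^{\binom v\alpha}$ are universal.

Let $R'$ be the free associative ring on symbols $\xi_{j\alpha}$ modulo words of weight above $k$, filtered by weight.
By Lemma~\ref{lem:ideal}, the substitutions $t_{j\alpha}\mapsto1+\xi_{j\alpha}$ and $\xi_{j\alpha}\mapsto t_{j\alpha}-1$ are inverse isomorphisms of filtered rings between $R$ and $R'$.
In weights up to $k$, the free Lie ring on the symbols surjects onto $\gr\Phi$, and its composite to $\gr R'$ is injective by Witt's theorem.
So $\gr\Phi\to\gr R$ is injective, which gives (i).

We have $c_j(v)=1+\sum_\alpha\binom v\alpha\eta_{j\alpha}$ in $R$, and $\eta_{j\alpha}\in R_{\wt\alpha}$ because $c_j$ is a morphism.
Expanding the product that defines $c_j$ shows that $\eta_{j\alpha}\equiv\xi_{j\alpha}$ modulo words of length at least two.
So $\xi_{j\alpha}\mapsto\eta_{j\alpha}$ is a unipotent filtered substitution, which gives (ii).
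\end{proof}

\subsection{The Cohomology of the Loop Group}

\begin{definition}
Let $\Phi^n$ be the universal filtered group with pointed morphisms $c_{ij}\colon V\to\Phi^n$, for $i,j\in[n]$, that satisfy $c_{ij}(v)c_{jl}(v)=c_{il}(v)$.
A map $\phi\colon[n]\to[m]$ acts by $c_{ij}\mapsto c_{\phi(i)\phi(j)}$.
We call $\Phi^\bullet$ the \emph{loop group} of $V$.
\end{definition}

Such a family is freely determined by its members $c_{i-1,i}$, and also by its members $c_{0j}$.
So Lemma~\ref{lem:magnus} applies to $\Phi^n$ with either of these $n$-tuples.

\begin{theorem}\label{thm:koszul}
The linear part of $c_{01}$ induces an isomorphism $\gr V\cong H^1(\gr\Phi^\bullet)$, and $H^n(\gr\Phi^\bullet)=0$ for $n\neq1$.
\end{theorem}

\begin{proof}
Let $S^\bullet$ be the cosimplicial abelian group where $S^n$ has basis $\epsilon_1,\dots,\epsilon_n$ and
\[
\phi_*\epsilon_i=\sum_{\phi(i-1)<j\le\phi(i)}\epsilon_j .
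\]
Its normalized complex is $\Z$ in degree one.
Regard $V$ as a graded abelian group and put $\Omega^\bullet=V\otimes S^\bullet$, so that $\Omega^n=V^n$.
The $j$-th entry of $\phi_*(v_1,\dots,v_n)$ is $v_i$ if $\phi(i-1)<j\le\phi(i)$, and it is $o$ if there is no such $i$.
Hence
\[
\psi\colon\Omega^n\to\Phi^n,\qquad\psi(v_1,\dots,v_n)=c_{01}(v_1)\,c_{12}(v_2)\cdots c_{n-1,n}(v_n)
\]
is a map of cosimplicial discrete free nilspaces.
We have to show that $\gr\psi$ is a quasi-isomorphism.

\emph{Step 1: $Q_d(\psi)$ is a quasi-isomorphism for $d\le k$.}
Apply Lemma~\ref{lem:magnus} to the $c_{i-1,i}$.
The words $\eta_{i_1\alpha_1}\cdots\eta_{i_l\alpha_l}$ of weight at most $d$ form a basis of $Q_d(\Phi^n)$.
The map $Q_d(\psi)$ sends $\delta^{(\alpha_1,\dots,\alpha_n)}$ to $\eta_{1\alpha_1}\cdots\eta_{n\alpha_n}$, where factors with $\alpha_i=0$ are omitted.
So it identifies $Q_d(\Omega^n)$ with the span of the words with $i_1<\dots<i_l$.

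Filter both groups by word length, that is, by the powers of the augmentation ideal of $Q_d(\Phi^n)$.
Since $\phi_*c_{i-1,i}$ is the product of the $c_{j-1,j}$ with $\phi(i-1)<j\le\phi(i)$, we have
\[
\phi_*\eta_{i\alpha}\equiv\sum_{\phi(i-1)<j\le\phi(i)}\eta_{j\alpha}
\]
modulo longer words.
On words of length $l$, our map is therefore a direct sum, over the tuples $(\alpha_1,\dots,\alpha_l)$, of copies of the inclusion $S^{<}_l\subseteq S^{\otimes l}$.
Here $S^{<}_l$ is spanned by the tensors $\epsilon_{i_1}\otimes\dots\otimes\epsilon_{i_l}$ with $i_1<\dots<i_l$.

In both groups, the normalized part of degree $n$ is spanned by the tensors that contain each of $\epsilon_1,\dots,\epsilon_n$.
So the normalized complex of $S_l^<$ is $\Z$ in degree $l$, generated by $\epsilon_1\otimes\dots\otimes\epsilon_l$.
By the Eilenberg--Zilber theorem, the cohomology of $S^{\otimes l}$ is also $\Z$ in degree $l$.
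It is generated by the $l$-fold Alexander--Whitney product of $\epsilon_1\in S^1$, which is the same tensor.
This proves Step~1.

\emph{Step 2: $\gr_d\psi$ is a quasi-isomorphism for $d\le k$.}
Assume this in the weights below $d$.
In these weights the dual of $\gr\psi$ is a weak equivalence of simplicial free abelian groups.
It is thus a simplicial homotopy equivalence, and it remains one after applying any functor degreewise \cite{Dol58}.
Among the subquotients of $Q_d$ in Lemma~\ref{lem:linearize}, the only one that involves $\gr_d$ is $\Sym^1(\gr)_d=\gr_d$.
So $\psi$ is a quasi-isomorphism on all the others.
By Step~1 and the five lemma, it is one on $\gr_d$ as well.
\end{proof}

\subsection{The Equivariant Loop Group}

Now let a Mal'cev group $\Lambda$ act on $V$ from the right, such that $V\times\Lambda\to V$ is a morphism.
The action need not fix $o$.
Let $\partial\colon\gr\Lambda\to\gr V$ be the linear part of $\lambda\mapsto o\lambda$.

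\begin{definition}
An \emph{$n$-datum} in a filtered group $G$ consists of homomorphisms $\rho_i\colon\Lambda\to G$ and pointed morphisms $c_{ij}\colon V\to G$, for $i,j\in[n]$, such that
\begin{equation}\label{eq:datum}
c_{ij}(v)\,c_{jl}(v)=c_{il}(v)\qquad\text{and}\qquad\rho_i(\lambda)\,c_{ij}(v\lambda)=c_{ij}(v)\,\rho_j(\lambda).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:U}
There is a universal filtered group $U^n$ with an $n$-datum.
These groups form a cosimplicial Mal'cev group with $U^0=\Lambda$.
There is an exact sequence
\[
0\to\gr\Phi^\bullet\to\gr U^\bullet\to\gr\Lambda\to0
\]
with constant last term, whose connecting map $\gr\Lambda\to H^1(\gr\Phi^\bullet)=\gr V$ is $\partial$.
\end{proposition}

\begin{proof}
Write $c_j=c_{0j}$.
In any $n$-datum we have $c_{ij}=c_i^{-1}c_j$ and $\rho_j(\lambda)=\rho_0(\lambda)c_j(o\lambda)$, and therefore
\begin{equation}\label{eq:conj}
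\rho_0(\lambda)^{-1}c_j(v)\,\rho_0(\lambda)=c_j(v\lambda)\,c_j(o\lambda)^{-1}.
\end{equation}
Conversely, suppose that $\rho_0$ and $c_1,\dots,c_n$ satisfy \eqref{eq:conj}, and define $c_{ij}$ and $\rho_j$ by these formulas.
Then $\rho_j$ preserves the filtration, and $\rho_j(\lambda)=c_j(v)^{-1}\rho_0(\lambda)c_j(v\lambda)$ for every $v$.
It follows that $\rho_j$ is multiplicative and that \eqref{eq:datum} holds.

By the universal property of $\Phi^n$, the formula $c_j(v)^\lambda=c_j(v\lambda)c_j(o\lambda)^{-1}$ defines a right action of $\Lambda$ on $\Phi^n$ by filtered automorphisms.
We claim that
\begin{equation}\label{eq:comm}
g^{-1}g^\lambda\in\Phi^n_{a+b}\qquad\text{for }\lambda\in\Lambda_a,\ g\in\Phi^n_b .
\end{equation}
If $q$ is a $b$-cube of $V$, then $(x,y)\mapsto q(x)\lambda^{y_1\cdots y_a}$ is an $(a+b)$-cube.
So $z\lambda-z\in I^{a+b}(V)$ for every $z\in I^b(V)$.
In the ring $R$ of Lemma~\ref{lem:magnus} we thus have $c_j(o\lambda)\in1+R_a$ and
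\[
\eta_{j\alpha}^\lambda=c_j(\delta^\alpha\lambda)\,c_j(o\lambda)^{-1}\equiv\eta_{j\alpha}\pmod{R_{a+\wt\alpha}}.
\]
By part (ii) of that lemma, $\lambda-1$ maps $R_b$ into $R_{a+b}$.
Applying this to $g-1$ and using part (i) proves \eqref{eq:comm}.

By \eqref{eq:comm}, the subgroups $\Lambda_b\ltimes\Phi^n_b$ form a filtration of $U^n=\Lambda\ltimes\Phi^n$.
This is a Mal'cev group, and it is universal by the first paragraph.
Reindexing of data makes $U^\bullet$ cosimplicial.
The projection to $\Lambda$ classifies the datum $\rho_i=\mathrm{id}$, $c_{ij}=1$, so it is cosimplicial with kernel $\Phi^\bullet$.
The connecting map is read off from $\rho_0(\lambda)^{-1}\rho_1(\lambda)=c_{01}(o\lambda)$.
\end{proof}

\section{Proof of the Main Theorem in Finite Rank}

For a cosimplicial object, we write $e_i$ for the map from degree $0$ to degree $n$ induced by the vertex $i\in[n]$.

\begin{proposition}\label{prop:realization}
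If $\Gamma$ is admissible, then $\cX(\Gamma)$ is a compact nilspace of finite rank with
\[
A_i(\cX(\Gamma))=H^0(\gr_i\Gamma^\bullet\otimes\T).
\]
A map between admissible objects is a weak equivalence if and only if its realization is an isomorphism.
\end{proposition}

\begin{proof}
The group $H^n(\gr\Gamma^\bullet\otimes\T)$ is the Pontryagin dual of $\pi_n\Gamma^\vee$.
So admissibility means that it vanishes for $n>0$.
Put $\overline\Gamma=\Gamma/\Gamma_k$ and $T^\bullet=\Gamma^\bullet_k\otimes\T$.
In every cosimplicial degree, $N(\Gamma)\to N(\overline\Gamma)$ is an extension of degree $k$ by $T$.

Let $q$ be an $n$-cube of $\cX(\overline\Gamma)$, and lift it to a cube $q'$ of $N(\Gamma^0)$.
Then $e_1q'-e_0q'$ is a $1$-cocycle of $\cD_k(T^\bullet)(n)$, which is a finite power of $T^\bullet$.
As $H^1(T^\bullet)=0$, we can correct $q'$ to a cube of $\cX(\Gamma)$.
The corrected lifts form a torsor under $\cD_k(H^0(T^\bullet))(n)$.
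So $\cX(\Gamma)$ is an extension of degree $k$ of $\cX(\overline\Gamma)$ by $H^0(T^\bullet)$, and it is closed in $N(\Gamma^0)$.
The first claim follows from (N1) by induction on $k$.
The second follows from (N3) and compactness.
\end{proof}

\begin{theorem}\label{thm:resolution}
Let $X$ be a pointed compact nilspace of finite rank, $M$ any cosimplicial Mal'cev group and $f\colon X\to\cX(M)$ a pointed morphism.
Then there are an admissible $U$, a map $u\colon U\to M$ and an isomorphism $X\cong\cX(U)$ that identifies $f$ with $\cX(u)$.
\end{theorem}

\begin{proof}
Combine $f$ with the embedding of Theorem~\ref{thm:embed}.
This gives a pointed embedding $X\subseteq N(\Lambda)$ with $\Lambda=\Theta\times M^0$, such that the projection $\rho\colon\Lambda\to M^0$ induces $f$.
Let $\widetilde X$ and $V=\pi_0\widetilde X$ be as in Proposition~\ref{prop:cover}, and write $[g]\in V$ for the component of $g\in\widetilde X$.
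Let $U$ be given by Proposition~\ref{prop:U}.

\emph{The group $U$ is admissible.}
Tensor the sequence of Proposition~\ref{prop:U} with $\T$.
By Theorem~\ref{thm:koszul}, we get $H^n(\gr_iU\otimes\T)=0$ for $n\ge2$, and an exact sequence
\[
0\to H^0(\gr_iU\otimes\T)\to\gr_i\Lambda\otimes\T\xrightarrow{\ \partial\ }\gr_iV\otimes\T\to H^1(\gr_iU\otimes\T)\to0.
\]
Here $\gr_iV=\pi_0\widetilde A_i$, and $\partial$ is induced by the inclusion $\gr_i\Lambda\subseteq\widetilde A_i$.
As $\widetilde A_i$ is closed and cocompact, the middle map is the projection
\[
\gr_i\Lambda_\R/\gr_i\Lambda\to\gr_i\Lambda_\R/\widetilde A_i.
\]
It is surjective with kernel $A_i(X)$.
So $U$ is admissible.
Moreover, the structure groups of $\cX(U)$ and of $X$ are the same subgroups of those of $N(\Lambda)$.

\emph{The realization of $U$ is $X$.}
Consider the morphism
\[
h\colon\widetilde X\to U^1_\R,\qquad h(g)=\rho_0(g)\,c_{01}([g])\,\rho_1(g)^{-1}.
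\]
By \eqref{eq:datum} we have $h(g\lambda)=h(g)$ for $\lambda\in\Lambda$.
So $h$ factors through the compact space $X$.
A bounded polynomial on a free nilspace is constant, hence $h(g)=h(1)=1$.
This gives $\rho_0(g)U^1=\rho_1(g)U^1$.
Since $e_i=\rho_i$ on $U^0$, we conclude that $X\subseteq\cX(U)$.
The inclusion is bijective on structure groups, so it is an isomorphism.

\emph{The map to $M$.}
For $g\in\widetilde X$, the point $\rho(g)M^0$ lies in $\cX(M)$.
Therefore the morphism
\[
\widetilde X\to M^n_\R,\qquad g\mapsto e_i\rho(g)^{-1}\cdot e_j\rho(g)
\]
takes values in the discrete group $M^n$.
So it factors through a pointed morphism $V\to M^n$.
Together with the homomorphisms $e_i\rho$, these morphisms satisfy \eqref{eq:datum}.
The resulting homomorphisms $U^n\to M^n$ are natural in $[n]$, and in degree zero we get $\rho$.
\end{proof}

\begin{corollary}\label{cor:intersection}
Every compact $k$-step nilspace of finite rank is the intersection of two connected subnilmanifolds of a connected filtered nilmanifold of degree $k$, with the induced cubes.
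\end{corollary}

\begin{proof}
Write $X=\cX(U)$.
The codegeneracy is a common retraction of $e_0,e_1\colon N(U^0)\to N(U^1)$.
So both maps are embeddings, and $e_0x=e_1y$ forces $x=y$.
Their images therefore meet exactly in $e_0X$.
\end{proof}

Two constructions are needed to pass to the homotopy category.
Call a map of (cosimplicial) Mal'cev groups a \emph{surjection} if it is surjective on $\gr$ (in every degree).
The pullback of a surjection along any map is again a Mal'cev group, and $\gr$ preserves this pullback.
A surjection of free abelian groups splits, so $\gr\otimes\T$ preserves it too.
By (N2) and (N3), so do $N$ and $\cX$.

For a cosimplicial Mal'cev group $M$, let $M^{\Delta^1}$ consist in degree $n$ of all maps $\Delta^1_n\to M^n$.
Its associated graded is the tensor product of $\gr M$ with the cochains on $\Delta^1$.
By Eilenberg--Zilber, the inclusion of constants $M\to M^{\Delta^1}$ is a weak equivalence.
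It is a section of both evaluations $\ev_0$ and $\ev_1$, and $(\ev_0,\ev_1)\colon M^{\Delta^1}\to M\times M$ is a surjection.

\begin{proof}[Proof of part (i) of the Main Theorem]
By Proposition~\ref{prop:realization}, the functor $\cX$ is defined on the homotopy category and has the stated structure groups.
It is essentially surjective by Theorem~\ref{thm:resolution} with $M=1$.

Let $\Gamma$ and $M$ be admissible, and let $f\colon\cX(\Gamma)\to\cX(M)$ be a pointed morphism.
Applying Theorem~\ref{thm:resolution} to $(\mathrm{id},f)\colon\cX(\Gamma)\to\cX(\Gamma\times M)$ gives
\begin{equation}\label{eq:roof}
\Gamma\xleftarrow{\ w\ }U\xrightarrow{\ a\ }M,\qquad w\text{ a weak equivalence},\qquad f=\cX(a)\cX(w)^{-1}.
\end{equation}
So $\cX$ is full.

We claim that maps $a,b\colon\Gamma\to M$ with $\cX(a)=\cX(b)$ agree in the homotopy category.
Form $E=\Gamma\times_{M\times M}M^{\Delta^1}$.
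This object need not be admissible, but $\cX(E)$ is the equalizer of $\cX(a)$ and $\cX(b)$, which is $\cX(\Gamma)$.
Theorem~\ref{thm:resolution} provides an admissible $U$ and a map $U\to E$ that is an isomorphism on realizations.
Its components are a weak equivalence $w\colon U\to\Gamma$ and a map $h\colon U\to M^{\Delta^1}$ with $aw=\ev_0h$ and $bw=\ev_1h$.
Since $\ev_0=\ev_1$ in the homotopy category, the claim follows.

Now let $b\colon\Gamma\to M'$ be a map and $v\colon M\to M'$ a weak equivalence.
Apply \eqref{eq:roof} to $\cX(v)^{-1}\cX(b)$.
The claim gives $va=bw$, that is, $v^{-1}b=aw^{-1}$.
Hence every morphism of the homotopy category has the form $aw^{-1}$.

Finally, suppose that $a_1w_1^{-1}$ and $a_2w_2^{-1}$ have the same realization.
Applying \eqref{eq:roof} to $\cX(w_2)^{-1}\cX(w_1)$ gives weak equivalences $u_1,u_2$ with a common source and $\cX(w_1u_1)=\cX(w_2u_2)$.
Then also $\cX(a_1u_1)=\cX(a_2u_2)$.
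By the claim, $w_1u_1=w_2u_2$ and $a_1u_1=a_2u_2$ in the homotopy category.
So $a_1w_1^{-1}=a_2w_2^{-1}$, and $\cX$ is faithful.
\end{proof}

\section{Passing to Infinite Rank}

\begin{definition}\label{def:tower}
A \emph{tower} is a sequence $\Gamma=(\cdots\to\Gamma_{(2)}\to\Gamma_{(1)})$ of surjections of cosimplicial Mal'cev groups.
Morphisms of towers are morphisms of pro-objects.
A tower is \emph{admissible} if all its terms are.
We put $\Gamma^\vee=\varinjlim\Gamma_{(j)}^\vee$ and $\cX(\Gamma)=\varprojlim\cX(\Gamma_{(j)})$, and define weak equivalences through $\Gamma^\vee$ as before.
\end{definition}

An inverse limit of compact torsors is a torsor under the limit group.
So for an admissible tower, $\cX(\Gamma)$ is a compact nilspace with structure groups $\varprojlim_jA_i(\cX(\Gamma_{(j)}))$.
These are dual to the graded pieces of $\pi_0\Gamma^\vee$.
Thus $\cX$ again inverts exactly the weak equivalences.

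\begin{proposition}\label{prop:towers}
Theorem~\ref{thm:resolution} holds for all pointed compact nilspaces $X$, with towers $M$ and $U$.
\end{proposition}

\begin{proof}
By the inverse limit theorem (\cite{ACS10}, \cite[Theorem 2.7.3]{Can17b}), we have $X=\varprojlim X_{(j)}$ for a sequence of fibrations between compact nilspaces of finite rank.

Every morphism $X\to N(\Lambda)$ factors through some $X_{(j)}$.
Indeed, the fibres of $X\to X_{(j)}$ are compact nilspaces whose diameters tend uniformly to zero.
If the composite to $\tau_{i-1}N(\Lambda)$ is constant on them, then the composite to $\tau_iN(\Lambda)$ maps each of them to a copy of $\cD_i(\gr_i\Lambda\otimes\T)$.
A morphism from a compact $k$-step nilspace to this target is constant once its image has diameter below a positive bound depending only on $k$ and the target \cite[Theorem 5.2]{GMV19}.
Induction on $i$ gives the factorization.

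After passing to a subsequence, $f$ is therefore the limit of compatible morphisms $X_{(j)}\to\cX(M_{(j)})$.
Put $U_{(0)}=M_{(0)}=1$, and suppose that $U_{(j-1)}\to M_{(j-1)}$ realizes the $(j-1)$-st of these morphisms.
Let $P=U_{(j-1)}\times_{M_{(j-1)}}M_{(j)}$.
Theorem~\ref{thm:resolution} realizes the morphism $X_{(j)}\to\cX(P)$ by a map $U'\to P$.
Let $U_{(j)}=U'\times_PP^{\Delta^1}$, formed with $\ev_0$.
The projection to $U'$ is a surjection whose kernel on $\gr$ is acyclic.
So its section $U'\to U_{(j)}$ is a weak equivalence.
Hence $\ev_1\colon U_{(j)}\to P$ realizes the same morphism, and it is a surjection.
So is its composite to $U_{(j-1)}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of part (ii) of the Main Theorem]
Products and path objects of towers are formed termwise.
Two morphisms $a,b\colon\Gamma\to M$ are given termwise after replacing $\Gamma$ by a subsequence.
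The objects $E_{(j)}$ from the proof of part (i) then form a tower, because $E_{(j)}^n=\Gamma^n_{(j)}\times(M^n_{(j)})^n$.
Its realization is the equalizer of $\cX(a)$ and $\cX(b)$.
So the proof of part (i) applies, with Proposition~\ref{prop:towers} in place of Theorem~\ref{thm:resolution}.
\end{proof}

\section{Nilspace Cohomology}

\subsection{Polynomial Cochains}

Let $X$ be a compact nilspace of finite rank.
Choose a pointed embedding $X\subseteq N(\Lambda)$, and let $\widetilde X$ and $V$ be as in Proposition~\ref{prop:cover}.
Let $B$ be the nerve of the action groupoid of $\Lambda$ on $V$, so that $B_n=V\times\Lambda^n$.
This Kan complex has the homotopy type of $X=\widetilde X/\Lambda$, since the components of $\widetilde X$ are contractible.
Each $B_n$ is a discrete free nilspace, and the simplicial maps are morphisms.
So $W_d(B)$ is a cochain complex of finitely generated free abelian groups.

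For a compact abelian Lie group $A$ and $d\ge1$, let $\Ext_d(X,A)$ be the group of isomorphism classes of compact extensions of degree $d$ of $X$ by $A$, under Baer sum.

\begin{theorem}\label{thm:ext}
We have $\Ext_d(X,\T)\cong H^2(W_d(B))$, and $\Ext_d(X,A)\cong H^1(W_d(B)\otimes A)$ if $A$ is finite.
In particular, these groups are finitely generated.
\end{theorem}

\begin{proof}
After increasing $k$ we may assume that $k\ge d$.
Let $C^n(A)$ be the group of morphisms $\widetilde X\times\Lambda^n\to\cD_d(A)$.
We first show that
\begin{equation}\label{eq:descent}
\Ext_d(X,A)\cong H^1(C^\bullet(A)).
\end{equation}

Let $Y\to X$ be an extension, and point it over the base point.
By (N1) and (N2) it has finite rank.
Theorem~\ref{thm:embed} gives an embedding $Y\subseteq N(\Theta\times\Lambda)$ over $X\subseteq N(\Lambda)$.
The projection $\widetilde Y\to\widetilde X$ is a morphism of free nilspaces with surjective linear part, so it has a section.
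Thus $\widetilde X\to X$ lifts to a morphism $s\colon\widetilde X\to Y$.
Then $\kappa(g,\lambda)=s(g\lambda)-s(g)$ is a cocycle in $C^1(A)$.
The lifts $s$ form a torsor under $C^0(A)$, so the class of $\kappa$ depends only on $Y$.
It is additive under Baer sum.

Conversely, a cocycle $\kappa$ defines an action $(g,a)\lambda=(g\lambda,a-\kappa(g,\lambda))$ of $\Lambda$ on $\widetilde X\times\cD_d(A)$.
Give the quotient $Y_\kappa$ the quotient topology and cubes.
The cube group $\Lambda(n)$ acts freely, properly and cocompactly on $\widetilde X(n)$, with quotient $X(n)$.
It also acts on the $n$-cubes of $\widetilde X\times\cD_d(A)$, because $\kappa$ is a morphism.
So $Y_\kappa$ is a compact extension of degree $d$, and the lift $g\mapsto(g,0)$ has cocycle $\kappa$.
If $\kappa$ comes from $(Y,s)$, then $(g,a)\mapsto s(g)+a$ induces an isomorphism $Y_\kappa\cong Y$.
This proves \eqref{eq:descent}.

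For discrete $A$ we have $C^\bullet(A)=W_d(B)\otimes A$, which settles the finite case.
By Lemma~\ref{lem:poly}, the sequence
\[
0\to W_d(B)\to C^\bullet(\R)\to C^\bullet(\T)\to0
\]
is exact.
Since $\widetilde X_\R=\Lambda_\R$, the group $C^n(\R)$ consists of all polynomials of degree at most $d$ on $\Lambda_\R^{n+1}$.
In the coordinates $g_i=g\lambda_1\cdots\lambda_i$, the face maps omit one of $g_0,\dots,g_n$.
Substituting $g_0=1$ is then a contracting homotopy in positive degrees, and it does not raise polynomial degrees.
Hence $H^1(C^\bullet(\T))\cong H^2(W_d(B))$.
\end{proof}

\subsection{Eilenberg--Mac Lane Nilspaces}

For the nilspaces $\cD_j(A)$ with $A$ finite we obtain an analogue of Hopf's formula.

\begin{proposition}\label{prop:hopf}
Let $\Lambda\subseteq\Z^n$ have finite index, let $j,d\geq1$ and put $m=\lfloor d/j\rfloor$.
Let $\fa$ be the augmentation ideal of $\Z[\Z^n]$, and let $\fb$ be the kernel of $\Z[\Z^n]\to\Z[\Z^n/\Lambda]$.
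Then
\[
\Ext_d\bigl(\cD_j(\Z^n/\Lambda),\T\bigr)\cong\Hom\Bigl(\frac{\fb\cap\fa^{m+1}}{\fb\,\fa^m},\T\Bigr).
\]
\end{proposition}

\begin{proof}
Use the embedding into $\cD_j(\R^n/\Lambda)$, for which $\widetilde X=V=\cD_j(\Z^n)$.
By \eqref{eq:descent}, the left-hand side is dual to $H_1(Q_d(B))$.
The action on $V$ is free, so $H_1(\Z[B])=0$ and $H_0(\Z[B])=\Z[V]/\fb$.
Therefore
\[
H_1(Q_d(B))=\ker\bigl(H_0(I^{d+1}(B))\to\Z[V]/\fb\bigr).
\]
By Lemma~\ref{lem:ideal}, $I^{d+1}(V)=\fa^{m+1}$ and $I^{d+1}(V\times\Lambda)=\sum_{a+b=m+1}\fa^a\otimes\fa_\Lambda^b$.
Here $\fa_\Lambda$ is the augmentation ideal of $\Z[\Lambda]$, which generates $\fb$.
The boundary map kills the summand with $b=0$ and maps the others onto $\fa^a\fb^b$.
So $H_0(I^{d+1}(B))=\fa^{m+1}/\fb\fa^m$.
\end{proof}

\begin{theorem}\label{thm:Fp}
Let $p$ be a prime and $m=\lfloor d/j\rfloor$. Then $\Ext_d(\cD_j(\F_p^n),\T)$ is dual to the space of polynomials in $\F_p[t_1,\dots,t_n]$ that vanish on $\F_p^n$ and contain only monomials of ordinary degrees $m+1,\dots,m+p-1$.
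\end{theorem}

\begin{proof}
Write the generators of $\Z^n$ as $1+t_i$.
Then $\fa$ is generated by the $t_i$, and $\fb$ by the $(1+t_i)^p-1$.
The module $C=(\fb\cap\fa^{m+1})/\fb\fa^m$ is killed by $\fa^m$.
It vanishes at every maximal ideal that contains $\fa$ but not $p$, since there $\fa=\fb$.
So $C$ does not change under the flat base change to $\Z_p[[t_1,\dots,t_n]]$.
By \cite[Lemma 1]{LT65}, there is a series $h=t+\cdots\in\Z_p[[t]]$ with $h((1+t)^p-1)=ph(t)+h(t)^p$.
Take the $h(t_i)$ as new variables, and undo the completion by the same argument.
We may thus compute $C$ in $\Z[t_1,\dots,t_n]$, with $\fb$ generated by the $pt_i+t_i^p$.

The \emph{type} of a monomial is the unique monomial with exponents below $p$ that defines the same function on $\F_p^n$.
The types form a $\Z$-basis of the quotient by $\fb$.
Modulo $\fb$, a monomial is $(-p)^s$ times its type, where $s(p-1)$ is the difference of their degrees.
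Let $P_e$ be spanned by the differences of monomials of degree $e$ that have the same type.
Then $P=\bigoplus_{e>m}P_e$ lies in $\fb\cap\fa^{m+1}$.
The group $\fb\fa^m$ is spanned by the elements
\begin{equation}\label{eq:rel}
p\mu+t_i^{p-1}\mu,\qquad\mu\text{ a monomial of degree above $m$ that is divisible by }t_i .
\end{equation}

For each type other than $1$, choose a monomial of that type of least degree above $m$.
By \eqref{eq:rel}, these monomials span $\fa^{m+1}$ modulo $P+\fb\fa^m$.
They are linearly independent modulo $\fb$.
Hence $\fb\cap\fa^{m+1}=P+\fb\fa^m$, and $P$ surjects onto $C$.

The group $P_e$ is spanned by the elements $(t_i^{p-1}-t_l^{p-1})\mu$ with $\mu$ divisible by $t_it_l$.
So \eqref{eq:rel} shows that $P_e\subseteq\fb\fa^m$ for $e\ge m+p$.
Monomials of the same type contain the same variables, so it also shows that $pP_e\subseteq P_{e+p-1}+\fb\fa^m=\fb\fa^m$ for $e>m$.
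We obtain a surjection
\[
\bigoplus_{m<e<m+p}P_e/p\to C.
\]
Reduction modulo $(p)+\fa^{m+p}$ kills the elements \eqref{eq:rel}.
It is injective on the left-hand side, because $P_e$ is a direct summand of the forms of degree $e$.
So our surjection is bijective.
In this range of degrees, monomials of the same type have the same degree.
Hence the left-hand side is the space in the statement.
\end{proof}

\begin{example}
For $p=n=j=2$ and $d=5$, the space is spanned by $t_1^2t_2+t_1t_2^2$, so $\Ext_5(\cD_2(\F_2^2),\T)=\Z/2$.
A non-zero class in this group underlies the counterexample of Jamneshan, Shalom and Tao \cite{JST23} to the Bergelson--Tao--Ziegler conjecture.
We see that their class is the only one.
\end{example}

\subsection{Counting Finite Nilspaces}

\begin{theorem}\label{thm:count}
For $k\ge2$ and every prime $p$, the number of isomorphism classes of $k$-step nilspaces with $p^n$ points is $p^{\,c_kn^{k+1}+O_k(n^k)}$, where
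\[
c_k=\frac{k^k}{(k-1)!\,(k+1)^{k+1}}.
\]
\end{theorem}

\begin{proof}
Let $X$ be a nilspace whose cardinality divides $p^n$.
Put $P=\bigoplus_iA_i(X)/p$ and $P'=\bigoplus_iA_i(X)[p]$, and let $a$ be the rank of $A_1(X)$.
The normalized complex of $\gr_iB$ is the free resolution $\gr_i\Lambda\to\gr_iV$ of $A_i(X)$.
So $\gr B\otimes\F_p$ is homotopy equivalent to the sum of the constant object $P$ and the nerve of $P'$.
The symmetric algebra on this nerve is the bar construction of $\Sym(P')$, whose first homology is $P'$.
By \cite{Dol58},
\[
H_1\bigl(\Sym(\gr B\otimes\F_p)\bigr)\cong\Sym(P)\otimes P',
\]
compatibly with weights.
A basis element of weight at most $k$ has either fewer than $k$ factors, or $k$ factors of weight one.
By Theorem~\ref{thm:ext} and Lemma~\ref{lem:linearize}, we get
\begin{equation}\label{eq:dim}
\dim\Ext_k(X,\F_p)=\dim H_1(Q_k(B)\otimes\F_p)\le\frac{a^k}{(k-1)!}+O_k(n^{k-1}).
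\end{equation}

For $X=\cD_1(\F_p^a)$ this bound is attained up to the error term.
Indeed, take $V=\cD_1(\Z^a)$ and $\Lambda=p\Z^a$.
The kernel of $Q_k(B)\to Q_{k-1}(B)$ is $\Sym^k(\gr B)$.
Its first homology modulo $p$ is $\Sym^{k-1}(P)\otimes P'$, of dimension at least $a^k/(k-1)!$.
The kernel of the map to $H_1(Q_k(B)\otimes\F_p)$ has dimension at most the rank of $Q_{k-1}(B_2)$, which is $O_k(a^{k-1})$.

\emph{Upper bound.}
A $k$-step nilspace with $p^n$ points is determined by its truncation $X$ of step $k-1$, an abelian group $A$ of some order $p^b$, and a class in $\Ext_k(X,A)$.
There are at most $2^n$ abelian groups of order dividing $p^n$.
By induction on $k$, there are therefore $p^{O_k(n^k)}$ choices of $X$ and $A$.
By Theorem~\ref{thm:ext} and a composition series of $A$, we have $|\Ext_k(X,A)|\le|\Ext_k(X,\F_p)|^b$.
Since $a+b\le n$, we have $a^kb\le k^kn^{k+1}/(k+1)^{k+1}$.
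Now \eqref{eq:dim} gives the upper bound.

\emph{Lower bound.}
Take $b=\lfloor n/(k+1)\rfloor$ and $a=n-b$.
The group $\Ext_k(\cD_1(\F_p^a),\F_p^b)$ has $p^{\,c_kn^{k+1}+O_k(n^k)}$ elements.
By (N1), two of them give isomorphic nilspaces only if they differ by an affine automorphism of $\F_p^a$ and a linear automorphism of $\F_p^b$.
There are $p^{O(n^2)}$ such pairs of automorphisms, and this is absorbed by the error term.
\end{proof}

\end{document}
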